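\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\asdim}{asdim}

\begin{document}

\title[Dimension of tree-graded spaces: a short proof]
{A short proof of the Brodskiy--Higes theorem on tree-graded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodskiy and Higes proved that if every piece of a tree-graded space has
dimension at most $n\ge1$ at the scale $r$ with magnitude $f(r)\ge r$, then the
whole space has dimension at most $n$ at that scale with magnitude $300f(r)$.
We give a short proof which starts from the axioms and improves the magnitude to
$2f(r)+18r\le 20f(r)$. Each point either copies its color from a nearby piece or
is colored by the parity of its annulus around a base point. As before, the
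theorem yields the formula
$$\asdim_{AN}(G*H)=\max\{\asdim_{AN}G,\ \asdim_{AN}H\}$$
for finitely generated infinite groups $G$ and $H$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Gromov's asymptotic dimension~\cite{Gromov} counts the colors needed to split a
metric space, at any given scale, into bounded parts so that parts of equal
color are far apart. If the size of the parts must grow at most linearly with
the scale, one obtains the asymptotic Assouad--Nagata dimension. Linear control
has geometric consequences: it leads to Lipschitz extension theorems~\cite{LS}
and bounds the topological dimension of asymptotic cones~\cite{DH}.

Bell, Dranishnikov and Keesling~\cite{BDK} computed the asymptotic dimension of
a free product. Brodskiy and Higes~\cite{BH} obtained the linearly controlled
version from a theorem on tree-graded spaces. Their coloring adds up, modulo
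$n+1$, the colors met along a geodesic from a base point, together with a
correction term that depends on a division of the geodesic into long and short
pieces. It is analyzed through five lemmas and a case study of geodesic
triangles.

Related gluing theorems were later proved for graphs with tree-decompositions of
bounded adhesion, by Bonamy et al.~\cite{Bonamy} and, in the weighted case, by
Distel~\cite{Distel} and Liu~\cite{Liu}. See also Liu and Norin~\cite{LN} for
tree-decompositions of metric spaces. The theorems of~\cite{Bonamy,Distel,Liu}
allow more general gluings, and are proved by extending partial colorings
recursively along the tree of the decomposition. A tree-graded space need not
come with such a tree, since a geodesic may cross a dense family of pieces.

This paper proves the theorem of~\cite{BH} with a coloring that involves no
recursion, no summation and no change to the colorings of the pieces. Its
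analysis takes one lemma with two cases. The facts about tree-graded spaces that
it needs are proved here as well.

\subsection{Dimension}

We follow the terminology of~\cite{BH}. An \emph{$r$-chain} in a metric space
$(X,d)$ is a sequence $x_0,\dots,x_m$ with $d(x_i,x_{i+1})<r$ for all $i<m$.

\begin{Def}\label{def:dim}
The space $X$ has \emph{dimension $\le n$ at the scale $r$ of magnitude $M$} if
it has a coloring $c\colon X\to\{0,\dots,n\}$ such that the endpoints of every
monochromatic $r$-chain are at distance at most $M$.
\end{Def}

Equivalently, $X$ is covered by $n+1$ sets whose $r$-scale connected components
have diameter at most $M$. To pass from a cover to a coloring, give each point
the index of the first set containing it.

We write $\asdim_{AN}X\le n$ if there are constants $C,D>0$ such that, for every
$r>0$, the space $X$ has dimension $\le n$ at the scale $r$ of magnitude $Cr+D$.
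This property passes to subspaces and is invariant under quasi-isometries.

\subsection{Tree-graded spaces}

These spaces come from the work of Dru\c tu and Sapir~\cite{DS} on asymptotic
cones of relatively hyperbolic groups. We use the form of the definition adopted
in~\cite{BH}.

\begin{Def}
A complete geodesic space $X$ is \emph{tree-graded} if it is covered by a given
family of nonempty closed geodesic subsets, its \emph{pieces}, such that
\begin{itemize}
\item[$(T_1)$] distinct pieces share at most one point;
\item[$(T_2'')$] each simple loop lies in a piece.
\end{itemize}
\end{Def}

The following statement is \cite[Theorem 1.4]{BH}, with a smaller magnitude in
place of $300f(r)$.

\begin{Thm}\label{thm:main}
Let $n\ge1$ be an integer and let $f(r)\ge r>0$. Suppose that all pieces of a
tree-graded space $X$ have dimension $\le n$ at the scale $r$ of magnitude
$f(r)$. Then $X$ has dimension $\le n$ at the scale $r$ of magnitude
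$2f(r)+18r\le 20f(r)$.
\end{Thm}

\begin{Cor}[\cite{BH}]
For finitely generated infinite groups $G$ and $H$,
$$\asdim_{AN}(G*H)=\max\{\asdim_{AN}G,\ \asdim_{AN}H\}.$$
\end{Cor}

\begin{proof}
Take the Cayley graph of $G*H$ for the union of finite generating sets of the
factors. It is tree-graded, and its pieces are the isometric copies of the
Cayley graphs of $G$ and $H$ spanned by the left cosets. This gives the
inequality $\ge$. Suppose that the maximum $n$ is finite. Then $n\ge1$, because
an unbounded geodesic space contains $r$-chains with arbitrarily distant
endpoints. One function $f(r)=Cr+D$ with $C\ge1$ serves for both factors, and by
Theorem~\ref{thm:main} the function $20f$ serves for $G*H$.
\end{proof}

\subsection{Idea of the proof of the main theorem}

Fix a base point $o$. To color a point $x$, walk from $x$ towards $o$. If the
walk stays in one piece $P$ from time $r$ to time $4r$, give $x$ the color of
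its projection to $P$. Otherwise give it the parity of
$\lfloor d(o,x)/r\rfloor$.

Now follow a monochromatic $r$-chain starting at $x$. If the walk from $x$ soon
makes a long passage through one piece, then the chain projects to a
monochromatic chain in that piece, so its projection cannot move far. If not,
the walk soon passes a cut point. Just before this point lie two annuli colored
by parity, and the chain cannot cross both. In either case the walk to $o$ from
the other end of the chain must pass close to $x$, and the triangle inequality
finishes the proof.

The ingredients have precedents. Alternating annuli give the classical coloring
of a tree (see~\cite{BD}), and Fujiwara and Papasoglu~\cite{FP} use annuli for
cacti. Projecting monochromatic chains to a piece is an idea of~\cite{BH}.
Copying colors near a separator and placing two differently colored shells
behind it is the \emph{barrier} of~\cite{Bonamy}, so named in~\cite{Distel}. The
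simplification here comes from taking all barriers from a single family of
annuli, which frees the colors used near one piece from the choices made at
earlier pieces.

\section{Tree-graded spaces}

Let $X$ be tree-graded. The lemmas of this section are variants of basic facts
from \cite[Section 2]{DS}. We derive them from the axioms, using only the
standard fact that a path between two distinct points contains an arc between
them.

\begin{Lem}\label{lem:proj}
Let $P$ be a piece.
\begin{itemize}
\item[(a)] An arc with both ends in $P$ lies in $P$.
\item[(b)] For each $x\in X$, all paths from $x$ to $P$ first meet $P$ at the
same point. We call it the \emph{projection} $\pi_P(x)$.
\item[(c)] If $\pi_P(x)\ne\pi_P(y)$, then every geodesic from $x$ to $y$ meets
$P$ exactly in a subsegment running from $\pi_P(x)$ to $\pi_P(y)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Otherwise, since $P$ is closed, some subarc meets $P$ only in its two ends.
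With a geodesic in $P$ it forms a simple loop. The piece containing this loop
shares two points with $P$, so it is $P$, a contradiction.

(b) Suppose two paths from $x$ first meet $P$ at points $p\ne q$. Their initial
parts form a path from $p$ to $q$ containing no other point of $P$. An arc from
$p$ to $q$ inside this path contradicts (a).

(c) If the geodesic missed $P$, we could continue it by a path from $y$ to $P$
and get $\pi_P(x)=\pi_P(y)$. So it meets $P$, first at $\pi_P(x)$ and last at
$\pi_P(y)$. Now apply (a).
\end{proof}

\begin{Def}
An interior point $z$ of a geodesic $\gamma$ is a \emph{joint} of $\gamma$ if no
piece contains a neighborhood of $z$ in $\gamma$.
\end{Def}

\begin{Lem}\label{lem:joint}
Let $\gamma$ be a geodesic from $x$ to $o$.
\begin{itemize}
\item[(a)] If a nondegenerate subsegment of $\gamma$ has no joint in its
interior, then it lies in a piece.
\item[(b)] If $z$ is a joint of $\gamma$ and $d(x,y)<d(x,z)$, then $z$ is a
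joint of every geodesic $\gamma'$ from $y$ to $o$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Each interior point of the subsegment has a neighborhood in $\gamma$ lying
in a piece. By $(T_1)$ this piece is unique, so it is a locally constant
function of the point, and hence constant. Being closed, it also contains the
two ends.

(b) Let $\delta$ be the path formed by a geodesic from $x$ to $y$, which misses
$z$, followed by $\gamma'$. Suppose that $\gamma'$ misses $z$ too. Then $\delta$
contains an arc from $x$ to $o$ missing $z$. Let $u$ be the last point of this
arc lying on $\gamma$ before $z$, and let $v$ be its next point on $\gamma$,
which lies after $z$. The parts of the arc and of $\gamma$ between $u$ and $v$
form a simple loop, so by $(T_2'')$ the point $z$ is not a joint of $\gamma$.
This contradiction shows that $z\in\gamma'$. It is an interior point, as
$z\ne y,o$.

Suppose that a piece $P$ contains a neighborhood of $z$ in $\gamma'$. Then both
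$\delta$ and its reverse meet $P$ before they reach $z$, so $\pi_P(x)\ne z$ and
$\pi_P(o)\ne z$. Since $z\in P$, it follows that $\gamma$ meets $P$ on both
sides of $z$. By Lemma~\ref{lem:proj}(a), $z$ is not a joint of $\gamma$, again
a contradiction.
\end{proof}

\section{Proof of the main theorem}

Put $M=f(r)$ and $T=M+9r$. For each piece $P$ choose a coloring
$c_P\colon P\to\{0,\dots,n\}$ of magnitude $M$ as in Definition~\ref{def:dim}.
Fix $o\in X$ and write $|x|=d(o,x)$. For each $x\in X$ choose a unit speed
geodesic $\gamma_x\colon[0,|x|]\to X$ from $x$ to $o$.

\begin{Def}
A piece $P$ \emph{owns} $x$ if $|x|\ge4r$ and $\gamma_x([r,4r])\subset P$.
\end{Def}

By $(T_1)$ a point has at most one owner. Since $n\ge1$, we may define
$c\colon X\to\{0,\dots,n\}$ by
$$
c(x)=\begin{cases}
c_P(\pi_P(x)) & \text{if $P$ owns $x$,}\\
\lfloor |x|/r\rfloor \bmod 2 & \text{if no piece owns $x$.}
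\end{cases}
$$

\begin{Lem}\label{lem:key}
If $x=x_0,\dots,x_m=y$ is a $c$-monochromatic $r$-chain, then $\gamma_y$
contains a point $q$ with $d(x,q)\le T$.
\end{Lem}

\begin{proof}
If $|x|\le T$, take $q=o$. Otherwise consider the segment
$\sigma=\gamma_x([4r,T])$.

\smallskip
\noindent\textbf{Case 1: $\sigma$ lies in a piece $P$.}
Put $p_i=\pi_P(x_i)$ and $b=\pi_P(o)$. The geodesic $\gamma_x$ first meets $P$
at $p_0$ and last meets it at $b$, so
$$d(x,p_0)\le4r\qquad\text{and}\qquad d(p_0,b)\ge T-4r=M+5r.$$
Let $K$ be the set of points joined to $p_0$ by a $c_P$-monochromatic $r$-chain
in $P$. Every point of $K$ is within $M$ of $p_0$, hence at distance at least
$5r$ from $b$. We show by induction that $p_i\in K$ for all $i$.

Suppose $p_i\in K$ and $p_{i+1}\ne p_i$. By Lemma~\ref{lem:proj}(c), a geodesic
from $x_i$ to $x_{i+1}$ passes through $p_i$ and $p_{i+1}$. Its length is less
than $r$, so $d(p_i,p_{i+1})<r$, and for $j\in\{i,i+1\}$ we have
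$$d(x_j,p_j)<r\qquad\text{and}\qquad d(p_j,b)>4r.$$
By Lemma~\ref{lem:proj}(c) again, $\gamma_{x_j}$ enters $P$ before time $r$ and
stays there for longer than $4r$. Thus $P$ owns both $x_i$ and $x_{i+1}$, and
$$c_P(p_i)=c(x_i)=c(x_{i+1})=c_P(p_{i+1}).$$
Hence $p_{i+1}\in K$, which completes the induction.

In particular $p_m\ne b$, so $\gamma_y$ passes through $q=p_m$, and
$d(x,q)\le4r+M\le T$.

\smallskip
\noindent\textbf{Case 2: $\sigma$ lies in no piece.}
By Lemma~\ref{lem:joint}(a), $\gamma_x$ has a joint $z$ with $4r<d(x,z)<T$. Of
the two integers $\lfloor|z|/r\rfloor+2$ and $\lfloor|z|/r\rfloor+3$, let $k$ be
one with $(k\bmod2)\ne c(x)$. Then
\begin{equation}\label{eq:k}
|z|+r<kr\qquad\text{and}\qquad (k+1)r\le|z|+4r.
\end{equation}
We show by induction that, for all $i$,
$$z\text{ is a joint of }\gamma_{x_i}\qquad\text{and}\qquad |x_i|\ge(k+1)r.$$
This holds for $i=0$, because $|x|>|z|+4r$.

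Suppose it holds for $i$. Then $d(x_i,z)=|x_i|-|z|>r$, so $z$ is a joint of
$\gamma_{x_{i+1}}$ by Lemma~\ref{lem:joint}(b). Also $|x_{i+1}|>|x_i|-r\ge kr$.
If we had $|x_{i+1}|<(k+1)r$, then by \eqref{eq:k} the geodesic
$\gamma_{x_{i+1}}$ would pass its joint $z$ at the time
$|x_{i+1}|-|z|\in(r,4r)$. No piece could then own $x_{i+1}$, and its color would
be $k\bmod2$, which is not $c(x)$. So $|x_{i+1}|\ge(k+1)r$, which completes the
induction.

In particular $\gamma_y$ passes through $q=z$, and $d(x,q)<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ and $y$ be the endpoints of a $c$-monochromatic $r$-chain, named so that
$|y|\le|x|$. Take $q\in\gamma_y$ as in Lemma~\ref{lem:key}. Then
$$d(q,y)=|y|-|q|\le|x|-|q|\le d(x,q)\le T.$$
Therefore $d(x,y)\le2T=2f(r)+18r\le20f(r)$.
\end{proof}

\end{document}
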